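# Julia sets of functions that are small on a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a transcendental entire function, or a meromorphic function with a direct tract. We prove that its hyperbolic dimension exceeds one if $|f(z)|\le c|z|$ on a curve to infinity, where $c>0$ is an absolute constant. No assumption on singular values is needed. This answers a question of Waterman. The growth condition is sharp up to the constant: we construct an entire function that is $O(|z|)$ on a ray and has a connected Julia set of Hausdorff dimension one.

## 1. Introduction

Let $f$ be a transcendental meromorphic function, $J(f)$ its Julia set, and $K(f)$ the set of points with bounded orbit. We write $\dim$ for Hausdorff dimension. The *hyperbolic dimension* $\dim_{\rm hyp}f$ is the supremum of the dimensions of compact forward invariant sets in $\mathbb C$ on which some iterate is uniformly expanding. Thus
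$$\dim_{\rm hyp}f\le \dim (J(f)\cap K(f)).$$

A *direct tract* of $f$ is an unbounded domain $D$, with piecewise smooth boundary and unbounded complement, such that $f$ is holomorphic in $D$ and, for some $R>0$, we have $|f|>R$ in $D$ and $|f|=R$ on $\partial D$. Every transcendental entire function has one. The tract is *logarithmic* if $f:D\to\{|w|>R\}$ is a universal covering.

### Previous results

Baker [Ba] showed that $\dim J(f)\ge1$ for entire $f$. Stallard [S1] proved strict inequality when the singular set is bounded. Barański, Karpińska and Zdunik [BKZ] proved that $\dim_{\rm hyp}f>1$ whenever $f$ has a logarithmic tract.

The best result I know for general direct tracts is due to Waterman [W, Theorem 1.1]. It gives $\dim(J(f)\cap K(f))>1$ under two hypotheses:

- $f$ has a simply connected direct tract $D$;
- for some $\lambda>1$ and arbitrarily large $r$, the restriction $f|_D$ has no singular values in $\{r/\lambda<|w|<\lambda r\}$.

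His Theorem 4.1 replaces simple connectivity by an unbounded boundary component together with large Wiman–Valiron discs, and keeps the second hypothesis. He asks whether an unbounded boundary component alone implies $\dim J(f)>1$.

Some hypothesis is needed. Bergweiler [B1] found entire functions with $\dim K(f)$ arbitrarily small, and Bishop [Bi] found one with $\dim J(f)=1$. Bishop's function and the later examples known to me [BL, Za] have multiply connected Fatou components, so their Julia sets are disconnected.

### New results

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $f$ be a transcendental meromorphic function with a direct tract. Suppose that $|f(z)|\le c|z|$ for all sufficiently large $z$ in some unbounded closed connected set. Then*
$$\dim (J(f)\cap K(f))\ge\dim_{\rm hyp}f>1.$$

In particular, the conclusion holds whenever a direct tract has an unbounded boundary component, and hence whenever a direct tract is simply connected. This answers Waterman's question and removes the singular value hypothesis from both of his theorems. It covers every transcendental entire function that is bounded on a curve to infinity.

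The constant $c$ cannot be arbitrary, even for the weaker conclusion $\dim J(f)>1$.

**Theorem 2.** *There is a transcendental entire function $f$ such that:*

1. *$|f(x)|\le 2^{34}x$ for all real $x\ge1$;*
2. *$\dim J(f)=1$, and $K(f)$ has zero one-dimensional Hausdorff measure;*
3. *all Fatou components are bounded and simply connected, and $J(f)$ is connected;*
4. *$J(f)$ has packing dimension $2$.*

Thus a Julia set of dimension one does not require multiply connected Fatou components.

Theorem 1 follows from a criterion on a single annulus, which needs no tract. Let $\gamma$ denote analytic capacity. Put $A(s,t)=\{s\le|z|\le t\}$, and let $B(z,r)$ be the open disc with centre $z$ and radius $r$.

**Theorem 3.** *For every $\kappa>0$ there is $\Lambda>2$ with the following property. Let $f$ be transcendental meromorphic and let $r>0$. Suppose that for every $t\in[r,\Lambda r/2]$ both sets*
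$$\{z\in A(t,2t):|f(z)|\le r\},\qquad \{z\in A(t,2t):|f(z)|\ge\Lambda r\}$$
*have analytic capacity at least $\kappa t$. Then $\dim_{\rm hyp}f>1$.*

The proof pulls back bounded analytic functions rather than discs, so singular values are no obstacle. It uses Tolsa's theorems on analytic capacity, Garabedian's duality argument and Vitushkin's localization. A related idea, pushing forward meromorphic one-forms, is used for rational maps by Gao and Xu [GX].

Throughout, $\sigma$ denotes area measure.

## 2. Analytic capacity

For compact $E\subset\mathbb C$, the capacity $\gamma(E)$ is the supremum of $|g'(\infty)|$ over holomorphic $g$ on $\widehat{\mathbb C}\setminus E$ with $|g|\le1$. Here $g'(\infty)=\lim_{z\to\infty} z(g(z)-g(\infty))$. We use these classical facts [T3, Chapter 1]:

- The supremum is attained by a function vanishing at $\infty$.
- A closed disc has capacity equal to its radius, and a continuum $E$ has $\gamma(E)\ge\frac14\operatorname{diam}E$.
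- For decreasing compact sets, $\gamma(E_n)\to\gamma(\bigcap E_n)$.
- For any countable cover $(U_k)$ of $E$, we have $\gamma(E)\le\sum\operatorname{diam}U_k$.

We also use two theorems of Tolsa [T1, T2]; see also [T3, Chapters 4 and 6]. There is an absolute constant $C_0$ such that, for compact sets,
$$\gamma(E_1\cup\dots\cup E_n)\le C_0\sum_k\gamma(E_k).\tag{1}$$
Next, let $\nu$ be a complex measure with compact support, and put $\mathcal C\nu(z)=\int(\zeta-z)^{-1}d\nu(\zeta)$. If $|\mathcal C\nu|\ge\lambda>0$ on a compact set $\Gamma$ disjoint from that support, then
$$\gamma(\Gamma)\le C_0\|\nu\|/\lambda.\tag{2}$$

**Lemma 4.** *Let $E$ be compact and let $s$ be holomorphic on $\widehat{\mathbb C}\setminus E$, with $s(\infty)=0$ and $|s|\le M$. If $|s|\ge\lambda>0$ on a compact set $\Gamma\subset\mathbb C\setminus E$, then $\gamma(\Gamma)\le4C_0^2M\gamma(E)/\lambda$.*

*Proof.* We may assume $E\ne\emptyset$. Let $E_\rho$ be the closed $\rho$-neighbourhood of $E$, with $\rho$ so small that it misses $\Gamma$. For $g$ holomorphic on $\widehat{\mathbb C}\setminus E$, the maximum principle gives
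$$|g'(\infty)|\le\gamma(E_\rho)\max_{\partial E_\rho}|g|.$$
By Hahn–Banach, there is a measure $\nu$ on $\partial E_\rho$ with $\|\nu\|\le\gamma(E_\rho)$ and $g'(\infty)=\int g\,d\nu$ for all such $g$.

For $z\in\Gamma$, take $g(\zeta)=(s(\zeta)-s(z))/(\zeta-z)$. This gives
$$-s(z)=\mathcal C(s\nu)(z)-s(z)\,\mathcal C\nu(z).$$
So at each point of $\Gamma$, either $|\mathcal C(s\nu)|\ge\lambda/2$ or $|\mathcal C\nu|\ge\lambda/(2M)$. Apply (1) and (2), and let $\rho\to0$. ∎

Call a compact set $E\subset\mathbb C\setminus\{0\}$ a *barrier* if there is a holomorphic function $\phi$ on $\widehat{\mathbb C}\setminus E$ with
$$|\phi|\le2,\qquad\phi(0)=0,\qquad\phi(\infty)=1.$$
The complement of $E$ need not be connected. For example, $A(a,b)$ is a barrier when $0<a<b$.

**Lemma 5.** *There are absolute constants $T>4$ and $\delta_0>0$ with the following property. Let $E$ be a barrier with function $\phi$, and let $f$ be meromorphic. Suppose that $\Gamma_0,\Gamma_1\subset A(t,2t)\setminus f^{-1}(E)$ are compact and that, for $k=0,1$,*
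$$\gamma(\Gamma_k)\ge\kappa t,\qquad |\phi\circ f-k|\le1/10\ \text{ on }\Gamma_k.$$
*Then $\gamma\big(f^{-1}(E)\cap A(t/T,Tt)\big)\ge\delta_0\kappa t$.*

*Proof.* By scaling, assume $t=1$. Let $\psi=\phi\circ f$ off $f^{-1}(E)$, and $\psi=0$ on $f^{-1}(E)$. Take a smooth $\chi:\mathbb C\to[0,1]$ supported in $A(1/T,T)$ and equal to $1$ on $A(2/T,T/2)$, with $|z||\nabla\chi(z)|$ bounded by an absolute constant. Put
$$H(z)=\frac1\pi\int\frac{\psi(\zeta)\,\bar\partial\chi(\zeta)}{z-\zeta}\,d\sigma(\zeta).$$
We have $\int_{|\zeta|\le\rho}|z-\zeta|^{-1}d\sigma\le2\pi\rho$. Applying this to the two annuli supporting $\nabla\chi$ gives $|H|\le C_1$, with $C_1$ absolute and independent of $T$.

Since $\bar\partial H=\psi\bar\partial\chi$, the function $s=\chi\psi-H$ is holomorphic off $f^{-1}(E)\cap A(1/T,T)$. It vanishes at $\infty$ and is bounded by $2+C_1$.

The function $H$ is holomorphic in the interior of $A(2/T,T/2)$. Let $a_0$ be its constant Laurent coefficient. On $A(1,2)$, Cauchy's estimates give
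$$|H-a_0|\le2C_1\sum_{n\ge1}(4/T)^n\le1/10$$
for a large absolute $T$. For some $k\in\{0,1\}$ we have $|k-a_0|\ge1/2$. Then $|s|\ge3/10$ on $\Gamma_k$, and Lemma 4 applies. ∎

**Lemma 6.** *For every $\delta>0$ there is $N$ with the following property. Suppose that $E_k\subset A(t_k/T,Tt_k)$, $1\le k\le N$, are compact, with $t_{k+1}\ge2T^2t_k$ and $\gamma(E_k)\ge\delta t_k$. Then $\bigcup E_k$ is a barrier.*

*Proof.* Choose $g_k$ holomorphic off $E_k$ with $|g_k|\le1$, $g_k(\infty)=0$ and $g_k'(\infty)=\gamma(E_k)$. Put $\phi_k(z)=zg_k(z)/\gamma(E_k)$. Then $\phi_k(0)=0$ and $\phi_k(\infty)=1$. By the maximum principle, $|\phi_k|\le M:=T/\delta$.

Schwarz's lemma at $0$ and at $\infty$ gives
$$|\phi_k(z)|\le1+2M\min\{1,\ T|z|/t_k,\ Tt_k/|z|\}.$$
The sum of these minima over $k$ is at most $4$. Hence $\phi=N^{-1}\sum\phi_k$ is bounded by $2$ if $N\ge8M$. ∎

## 3. Proofs of Theorems 3 and 1

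### Proof of Theorem 3

**Step 1: two disjoint ways to pull back barriers.** Put $\delta=\delta_0\kappa/(2C_0)$ and take $N$ from Lemma 6. Define
$$t_k=30T(2T^2)^{k-1}r\quad(1\le k\le2N),\qquad b=Tt_{2N},\qquad\Lambda=30b/r.$$
The number $\Lambda$ depends only on $\kappa$. The annuli $A_k=A(t_k/T,Tt_k)$ are disjoint and lie in $A_*=A(30r,b)$.

Cover the finitely many critical points of $f$ in $A_*$ by open discs whose radii sum to at most $\delta t_1$. Let $V$ be their union, and put
$$Q_0=\Big(f^{-1}(A_*)\cap\bigcup_{k\le N}A_k\Big)\setminus V,\qquad Q_1=\Big(f^{-1}(A_*)\cap\bigcup_{k>N}A_k\Big)\setminus V.$$
These are disjoint compact sets containing no poles or critical points.

Let $E\subset A_*$ be a barrier with function $\phi$. Schwarz's lemma gives $|\phi(w)|\le1/15$ for $|w|\le r$, and $|\phi(w)-1|\le1/10$ for $|w|\ge\Lambda r$. By the hypothesis and Lemma 5,
$$\gamma(f^{-1}(E)\cap A_k)\ge2C_0\delta t_k.$$
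By (1), the capacity is still at least $\delta t_k$ after $V$ is removed. Lemma 6 now shows that $Q_0\cap f^{-1}(E)$ and $Q_1\cap f^{-1}(E)$ are both barriers in $A_*$. Each has capacity at least $\delta t_1$.

For $\omega=(\omega_0,\omega_1,\dots)$ with $\omega_n\in\{0,1\}$, let
$$X_\omega=\{z:f^n(z)\in Q_{\omega_n}\text{ for all }n\ge0\},\qquad X=\bigcup_\omega X_\omega.$$
We call $\omega$ the itinerary of the points of $X_\omega$. Starting from the barrier $A_*$ and iterating, we see that $X_\omega$ is a decreasing intersection of compact sets of capacity at least $\delta t_1$. Therefore
$$\gamma(X_\omega)\ge\delta t_1\quad\text{for every }\omega.\tag{3}$$

**Step 2: almost every $X_\omega$ is radial.** The radial Julia set $J_r(f)$ consists of the points $z\in J(f)$ with all iterates defined such that, for infinitely many $n$, a spherical disc of fixed radius about $f^n(z)$ pulls back univalently to $z$. Rempe [R, Theorem 1.1] proved that
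$$\dim_{\rm hyp}f=\dim J_r(f).$$

Put $q=11/10$. Choose $0<\rho<\operatorname{dist}(Q_0,Q_1)$ such that, for every $z\in Q_0\cup Q_1$:

- $f$ is holomorphic on $B(z,\rho)$, and $|f'|\le q|f'(z)|$ there;
- the inverse branch taking $f(z)$ to $z$ exists on $B(f(z),\rho)$, with derivative bounded by $q/|f'(z)|$.

For $z\in X$, write $d_n=|(f^n)'(z)|$. Suppose first that $d_nq^{-n}$ is unbounded. Then $z\in J(f)$, since its orbit is bounded. For infinitely many $n$ we have $d_mq^{-m}\le d_nq^{-n}$ for all $m\le n$. For such $n$, pull $B(f^n(z),\rho)$ back one step at a time. At time $m$ the pullback lies in the disc about $f^m(z)$ of radius
$$\rho q^{n-m}d_m/d_n\le\rho.$$
So all the branches are defined, and $z\in J_r(f)$.

Every other point of $X$ lies in one of the sets
$$X^M=\{z\in X:d_n\le Mq^n\text{ for all }n\},\qquad M=1,2,\dots.$$
Suppose $z\in X^M$, $z'\in X$ and $|z-z'|<\rho M^{-1}q^{-2n}$. By induction on $m\le n$,
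$$|f^m(z)-f^m(z')|\le q^md_m|z-z'|<\rho.$$
Thus the itineraries of $z$ and $z'$ agree up to time $n$. Since $X$ is bounded, the points of $X^M$ realize only $O(q^{4n})=o(2^n)$ initial words of length $n$. Their itineraries form a null set for the $(\frac12,\frac12)$ Bernoulli measure. Hence $X_\omega\subset J_r(f)$ for almost every $\omega$.

**Step 3: dimension.** Let $L=\max\{2,q\max_{Q_0\cup Q_1}|f'|\}$ and $\alpha=\log2/\log L$. Points of $X$ at distance less than $\rho L^{-n}$ have the same itinerary up to time $n$. So for any set $U$, the sequences $\omega$ with $X_\omega\cap U\ne\emptyset$ lie in a set of measure at most $C(\operatorname{diam}U)^\alpha$, with $C$ independent of $U$.

Let $(U_k)$ be a countable cover of $J_r(f)\cap X$. By (3) and Step 2, for almost every $\omega$,
$$\delta t_1\le\sum_{k:\,U_k\cap X_\omega\ne\emptyset}\operatorname{diam}U_k.$$
Integrating in $\omega$ gives $\delta t_1\le C\sum_k(\operatorname{diam}U_k)^{1+\alpha}$. Thus $\dim J_r(f)\ge1+\alpha$, and Rempe's theorem completes the proof. ∎

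### Proof of Theorem 1

Take $\Lambda$ from Theorem 3 with $\kappa=1/4$, and put $c=1/\Lambda$. Let $r$ be large and $t\in[r,\Lambda r/2]$. The given unbounded set contains a continuum in $A(t,2t)$ joining its two boundary circles. This continuum has capacity at least $t/4$, and on it $|f|\le c\Lambda r=r$.

In a direct tract $D$, the maximum of $|f|$ on $D\cap\{|z|=r\}$ grows faster than every power of $r$ [BRS, Theorem 2.1]. So for large $r$ there is $z_r\in D$ with $|z_r|=r$ and $|f(z_r)|>\Lambda r>R$. By the maximum principle, the component of $\{z\in D:|f(z)|>\Lambda r\}$ containing $z_r$ is unbounded. It therefore contains a path crossing $A(t,2t)$. Theorem 3 applies. ∎

## 4. Tools for the example

Let $g$ be a nonconstant entire function, $N$ a compact set, and $h$ a positive continuous function on $N$. Define
$$\mathcal L_{g,N}(w)=\sum_{z\in N,\ g(z)=w}\frac{h(z)}{|g'(z)|}\in[0,\infty]$$
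and
$$I(g,N,R)=\int_{|w|\le R}\mathcal L_{g,N}\,d\sigma=\int_{N\cap\{|g|\le R\}}h|g'|\,d\sigma.$$
The weight $h$ is suppressed in the notation. The function $\mathcal L_{g,N}$ is finite outside a finite set.

Use the $C^1$ norm for $g$ on a closed disc containing $N$. Then $\mathcal L_{g,N}(w)$ is jointly upper semicontinuous in $(g,w)$. Indeed, where it is finite, the solutions of $g=w$ in $N$ are simple. A small perturbation has at most one solution in $N$ near each of them, and no others in $N$. By Fatou's lemma, $I(g,N,R)$ is also upper semicontinuous in $g$.

The first lemma is a standard covering argument.

**Lemma 7.** *If $\mathcal L_{g,N}<h$ on $N$, then the set of points whose $g$-orbit stays in $N$ has zero one-dimensional Hausdorff measure.*

*Proof.* By upper semicontinuity, $\mathcal L_{g,N}<\theta h$ on $N$ for some $\theta<1$. For $E\subset N$ put $[E]=\operatorname{diam}E\cdot\sup_Eh$, with $[\emptyset]=0$.

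Each $w\in N$ is the centre of a disc on which finitely many inverse branches $\varphi_k$ account for all preimages in $N$. If the disc is small, continuity gives
$$\sum_k[N\cap\varphi_k(E)]\le\theta[E]$$
for every $E\subset N$ in that disc. By the Lebesgue number lemma, this applies whenever $[E]$ is less than some fixed $\varepsilon>0$. The new sets again have this property. Starting from a finite cover of $N$ and iterating $n$ times, we cover the set in question with $\sum[E]=O(\theta^n)$. ∎

We next recall Faber polynomials. Let $\Gamma$ be an analytic Jordan curve with interior $\Omega$. Let $\Phi$ map its exterior conformally onto $\{|w|>1\}$, fixing $\infty$. For some $\rho<1$, the inverse of $\Phi$ extends conformally to a neighbourhood of $\{|w|\ge\rho\}$. Put $U=\Phi^{-1}(\{|w|>\rho\})$.

Let $F_n$ be the polynomial part of $\Phi^n$ at infinity. Cauchy's formula on a level curve of $|\Phi|$ slightly below $\rho$ shows that $F_n-\Phi^n$ and its derivative tend to zero uniformly on $U$. By the maximum principle, $F_n\to0$ locally uniformly in $\Omega$.

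**Lemma 8.** *Let $h$ be positive and continuous on $\mathbb C$, and put $H=\int_\Gamma h\,|dz|$. Let $M$ be compact, and let $P$ be a polynomial with $|P|\ge m>0$ on $\Gamma\cup(M\cap\Omega)$. Put $g_n=P+aF_n$, where $a>0$.*

(i) *For large $n$, we have $\mathcal L_{g_n,M}(w)\le H/m$ whenever $|w|\le m/2$.*

(ii) *For large $n$, we have $g_n(B(z,1/4))\supset\{|w|\le m/2\}$ for every $z\in\Gamma$.*

(iii) *There is $C'$, independent of $n$ and $R$, such that $I(g_n,M,R)\le C'R$ for $R\ge1$. For each fixed $R$,*
$$\limsup_{n\to\infty}I(g_n,M,R)\le HR+\int_{M\cap\Omega}h|P'|\,d\sigma.$$

*Proof.* Put $\Psi(\zeta)=\Phi^{-1}(e^\zeta)$. For $0\le k<n$, let $z_k=\Psi(2\pi ik/n)$ and $\ell_k=|\Psi'(2\pi ik/n)|$. By Riemann sums,
$$\frac1n\sum_kh(z_k)\ell_k\to\frac H{2\pi}.\tag{4}$$
Every point of $U$ has the form $z=\Psi((2\pi ik+\xi)/n)$ with $|\operatorname{Im}\xi|\le\pi$, and then $\Phi(z)^n=e^\xi$. In this coordinate,
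$$g_n(z)=P(z_k)+ae^\xi+o(1),\tag{5}$$
locally uniformly in $\xi\in\mathbb C$ and uniformly in $k$.

(i) Suppose $z\in M$ and $g_n(z)=w$ with $|w|\le m/2$. The compact set $M\cap\{|P|\le3m/4\}$ lies in the exterior of $\Gamma$, so $g_n\to\infty$ uniformly on it. For large $n$ we therefore have
$$m/4\le a|F_n(z)|\le m+\max_M|P|.$$
It follows that $z\in U$ and that $\xi$ lies in a fixed compact rectangle in $\{|\operatorname{Im}\xi|\le\pi\}$.

The equation $P(z_k)+ae^\xi=w$ has only simple roots, and at most two lie in this rectangle. The pairs $(P(z_k),w)$ lie in a compact set on which $|w-P(z_k)|\ge m/2$. By (5) and Hurwitz's theorem, for large $n$ there are at most two solutions $z$ for each $k$. At each of them,
$$|g_n'(z)|\ge(1-o(1))\frac{nm}{2\ell_k},$$
uniformly in $k$ and $w$. Now (4) gives $\mathcal L_{g_n,M}(w)\le 2H/(\pi m)+o(1)$, proving (i).

(ii) The same application of Hurwitz's theorem gives, for every $k$ and $w$, a solution with uniformly bounded $\xi$. It lies within $O(1/n)$ of $z_k$, and the points $z_k$ are $O(1/n)$-dense in $\Gamma$.

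(iii) Uniformly on $M$,
$$|g_n'|\le|P'|+a|(\Phi^n)'|\mathbf 1_U+o(1).$$
The contribution of $|P'|$ to $I$ is bounded independently of $n$ and $R$. For fixed $R$, its upper limit is at most $\int_{M\cap\Omega}h|P'|\,d\sigma$.

For the second term, substitute $v=ae^\xi$. Its contribution becomes
$$\frac1n\sum_k\int h(z)\left|\Psi'\Big(\frac{2\pi ik+\xi}n\Big)\right|\frac{d\sigma(v)}{|v|},$$
where we integrate over those $v$ with $z\in M\cap U$ and $|g_n(z)|\le R$. On this set $|v|\le R+O(1)$, and $h|\Psi'|$ is bounded independently of $n$ and $R$. This gives the bound $C'R$.

Now fix $R$. The part with $|v|<\varepsilon$ contributes $O(\varepsilon)$. On the rest, $\xi$ is bounded. Hence $h|\Psi'|=h(z_k)\ell_k+o(1)$, and (5) gives $|v+P(z_k)|\le R+o(1)$. The integral of $1/|v|$ over any disc of radius $R$ is at most $2\pi R$. Using (4) and letting $\varepsilon\to0$ gives the upper limit $HR$. ∎

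## 5. Proof of Theorem 2

We fill most of the plane with slit annuli, each mapped into a small disc inside a later one. The Julia set is then confined to the thin net between them. Lemma 7 controls the bounded orbits in the net, and the thinness of the net controls the unbounded ones.

### The inductive conditions

Fix
$$p=30,\qquad\beta=500,\qquad b_j=\tfrac34\,2^j,\qquad c_j=2^{j+p+2}.$$
Note that $2^{p/2}>40\beta$.

We shall choose radii $r_j\in[2^j,\frac982^j]$ for $j\ge0$. For $j\ge1$ we shall also choose $\theta_j\in[\pi/2,3\pi/2]$ and $\eta_j\in(0,1/10)$. Put $D_j=\{|z|\le r_j\}$ and
$$Z_j=\{se^{i\theta}:r_{j-1}+\eta_j\le s\le r_j-\eta_j,\ \ \theta_j+\eta_j\le\theta\le\theta_j+2\pi-\eta_j\}.$$
For all such choices, $B(b_j,1/10)\subset Z_j$. Let
$$M_j=A(r_{j-1},r_j)\setminus\operatorname{int}Z_j,\qquad N_j=D_0\cup M_1\cup\dots\cup M_j,$$
and write $\|g\|_j=\max_{D_j}(|g|+|g'|)$.

We shall construct a positive continuous weight $h$ on $N_j$, extended at each stage, with
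$$\int_{\partial D_j}h\,|dz|\le\beta2^{j/2}.\tag{6}$$
For $j\ge1$ we shall construct open sets $W_j$, each a countable union of discs $B$ with
$$\sum(\operatorname{diam}B)^{1+1/j}<2^{-j}.\tag{7}$$
Finally, we shall construct polynomials $f_j$. Every entire $g$ sufficiently close to $f_j$ in $\|\cdot\|_j$ will satisfy the following conditions, the last three being required only for $j\ge1$.

**(a)** $|g|>c_j/2$ on $\partial D_j$, and $|g(r_j)|<2c_j$.

**(b)** $\mathcal L_{g,N_j}+2^{-j/2}<h$ on $N_j$.

**(c)** For every integer $l\ge1$,
$$I(g,N_j,2^l)<2^{3l/2}\sum_{k=0}^j2^{-|k+p-l|/4}.$$

**(d)** $g(Z_j)\subset B(b_{j+p},1/10)$, and $|g|<2c_j$ on $[r_{j-1},r_j]$.

**(e)** $g(B(z,1/2))\supset D_j$ for every $z\in\partial D_{j-1}$.

**(f)** If $z\in N_{j-1}$ and the first point of its $g$-orbit outside $N_{j-1}$ lies in $M_j$, then $z\in W_j$.

Conditions (a)–(e) are open in $\|\cdot\|_j$. For (b), use upper semicontinuity and compactness. For (c), use upper semicontinuity and note that only finitely many $l$ matter, since the left side is bounded in $l$. For (e), use Hurwitz's theorem and compactness. So it suffices to check (a)–(e) for $f_j$ itself. We obtain (f) directly on a neighbourhood of $f_j$.

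Start with $r_0=1$, $h=2$ on $D_0$, and $f_0(z)=c_0z$. Conditions (6), (a) and (b) are immediate. Condition (c) follows from
$$I(f_0,D_0,2^l)=2\pi\min\{c_0,4^l/c_0\}\le8\pi\,2^{-p/2}\,2^{3l/2}\,2^{-|p-l|/2}.$$

### The inductive step

Suppose stage $j-1$ is complete. We carry out stage $j$ with $\|f_j-f_{j-1}\|_{j-1}$ smaller than any prescribed positive number.

**Step 1: the circle, the slit and the weight.** Put
$$u=\mathcal L_{f_{j-1},N_{j-1}}+2^{-(j-1)/2}.$$
Since $\sum_{k\in\mathbb Z}2^{-|k|/4}<12$, condition (c) gives
$$\int_{|w|\le2^{j+1}}u\,d\sigma<52\cdot2^{3j/2}.$$
The integral of $u$ over the circle $|w|=r$ therefore has average at most $416\cdot2^{j/2}$ for $r\in[2^j,\frac982^j]$. Its integral over the segment $[2^{j-1},2^{j+1}]e^{i\theta}$ has average at most $34\cdot2^{j/2}$ for $\theta\in[\pi/2,3\pi/2]$. So we can choose $r_j$ and $\theta_j$ such that $u$ is finite on
$$G'=\partial D_j\cup[r_{j-1},r_j]e^{i\theta_j}$$
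and $\int_{G'}u\,|dw|<\beta2^{j/2}$.

As $u$ is upper semicontinuous, it has a continuous strict majorant on $G'$ whose integral is also less than $\beta2^{j/2}$. The set $G'$ meets $N_{j-1}$ in one point $w_0$, and $u<h(w_0)$ near $w_0$ by (b). Interpolating on a short segment, we may give the majorant the value $h(w_0)$ at $w_0$. This extends $h$ to $G'$, with
$$h>u\ \text{ on }N_{j-1}\cup G',\qquad\int_{G'}h\,|dz|<\beta2^{j/2}.$$
In particular, (6) holds. Extend $h$ to a positive continuous function on $\mathbb C$. Only its values on $N_j$ are kept at the end of this stage.

Put $G=G'\cup\partial D_{j-1}$. As $\eta_j\downarrow0$, the sets $M_j$ decrease to $G$.

**Step 2: the width of the net.** Let $Y$ be the set of points in $N_{j-1}$ whose $f_{j-1}$-orbit either stays in $N_{j-1}$ or meets $G$. The points of the first kind have zero length by Lemma 7. The others lie in countably many polynomial preimages of $G$. Thus $\dim Y\le1$, and we can choose $W_j\supset Y$ satisfying (7).

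Let $z\in N_{j-1}\setminus W_j$. Its $f_{j-1}$-orbit leaves $N_{j-1}$ at a finite time, and stays a positive distance from $G$ up to and including that time. Consider a nearby point of $N_{j-1}$ and a function $g$ close to $f_{j-1}$ on $D_{j-1}$. The corresponding orbit follows that of $z$ until it leaves $N_{j-1}$, which happens no later. If $\eta_j$ is small, the exit point is not in $M_j$.

Since $N_{j-1}\setminus W_j$ is compact, there is $\eta_*>0$ such that
$$\text{(f) holds whenever }\eta_j<\eta_*\text{ and }\|g-f_{j-1}\|_{j-1}<\eta_*.\tag{8}$$

Fix $\eta_j<\min\{\eta_*,1/10\}$ so small that:

- $u<h$ on $N_j$;
- $|f_{j-1}|>c_{j-1}/2$ on $A(r_{j-1},r_{j-1}+\eta_j)$;
- $|f_{j-1}|<2c_{j-1}$ on $[r_{j-1},r_{j-1}+\eta_j]$;
- the following length estimate holds:
$$\int_{\partial D_{j-1}}h\,|dz|+\int_{\partial Z_j}h\,|dz|+2\int_{[r_{j-1},r_j]\setminus Z_j}h\,|dz|<5\beta2^{j/2}.\tag{9}$$

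The last requirement can be met because, as $\eta_j\to0$, the left side has limit at most $2\int_Gh\,|dz|\le4\beta2^{j/2}$.

**Step 3: polynomial approximation.** Put
$$S=D_{j-1}\cup Z_j\cup[r_{j-1},r_j],\qquad D'=\{|z|\le r_{j-1}+\eta_j/2\}.$$
Because of the slit, both $S$ and $S\cup D'$ have connected complement.

Define a continuous function on $S\cup D'$ as follows. It equals $f_{j-1}$ on $D'$, the constant $b_{j+p}$ on $Z_j$, and $c_j$ at $r_j$. On the two remaining intervals, its modulus lies in $[b_{j+p},c_j]$. This is possible since $b_{j+p}<c_{j-1}/2$ and $2c_{j-1}=c_j$.

By Mergelyan's theorem, this function is a uniform limit of polynomials. These converge to $f_{j-1}$ in $\|\cdot\|_{j-1}$, since $D_{j-1}\subset\operatorname{int}D'$. Put $m=2^{j+p-1}$. We can thus choose a polynomial $P$ such that:

- $\|P-f_{j-1}\|_{j-1}$ is less than $\eta_*$ and than the prescribed error;
- $P$ satisfies (c) at stage $j-1$ and (d) at stage $j$;
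- $|P|>m$ on $S\setminus\operatorname{int}D_{j-1}$, and $|P(r_j)-c_j|<c_j/10$;
- the inequality $u<h$ persists in the form
$$\mathcal L_{P,N_{j-1}}+2^{-(j-1)/2}<h\quad\text{on }N_j.\tag{10}$$

**Step 4: a surrounding curve.** Take the boundary of a small neighbourhood $\{z:\operatorname{dist}(z,S)<\varepsilon\}$, round its finitely many corners, and approximate it in $C^1$ by an analytic Jordan curve $\Gamma$. Its interior $\Omega$ contains $S$.

The curve runs once along $\partial D_{j-1}$, once along $\partial Z_j$, and twice along each of the two short intervals. It crosses $\partial D_j$ only near $r_j$, almost orthogonally. Also, $M_j\cap S$ has zero area. Using (9), we can therefore arrange that:

- $H=\int_\Gamma h\,|dz|<5\beta2^{j/2}$;
- $|P|>m$ on $\overline\Omega\setminus\operatorname{int}D_{j-1}$;
- $\int_{M_j\cap\Omega}h|P'|\,d\sigma<1$;
- every point of $\partial D_{j-1}$ is at distance less than $1/4$ from $\Gamma$;
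- $\Gamma$ meets $\partial D_j$ in exactly two points $\zeta_1,\zeta_2$, at angles in $(\pi/4,\pi/2]$;
- $|P-c_j|<c_j/10$ on $\overline\Omega\cap\partial D_j$.

**Step 5: the new polynomial.** Let $g_n=P+c_jF_n$, where $F_n$ are the Faber polynomials of $\Gamma$. By Dirichlet's approximation theorem, we can let $n\to\infty$ through a sequence along which $\Phi(\zeta_1)^n\to1$ and $\Phi(\zeta_2)^n\to1$. We show that $f_j=g_n$ works for large $n$ in this sequence.

Since $g_n\to P$ locally uniformly in $\Omega$, all the properties of $P$ listed in Step 3 hold for $g_n$ when $n$ is large. This gives (d) and the prescribed error bound. By (8), it also gives (f) on a neighbourhood of $g_n$. Lemma 8 applies with $M=M_j$, and its part (ii) gives (e).

*Condition (b).* By Lemma 8(i), on $D_j$ we have
$$\mathcal L_{g_n,M_j}\le H/m<10\beta2^{-p}2^{-j/2}<2^{-(j-1)/2}-2^{-j/2}.$$
Adding (10) for $g_n$ gives (b).

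*Condition (c).* Write $d=j+p-l$. It suffices to prove that, for large $n$,
$$I(g_n,M_j,2^l)<2^{3l/2}2^{-|d|/4}\quad\text{for all }l\ge1.\tag{11}$$
If $d\ge2$, then $2^l\le m/2$. Lemma 8(i) bounds the left side by
$$\pi4^lH/m<10\pi\beta\,2^{-p/2}\,2^{3l/2}\,2^{-d/2},$$
which gives (11). For each fixed $l$ with $d\le1$, Lemma 8(iii) bounds its upper limit by
$$5\beta2^{j/2+l}+1<6\beta\,2^{-p/2}\,2^{3l/2}\,2^{d/2}<2^{3l/2}2^{-|d|/4}.$$
The right side of (11) grows like $2^{5l/4}$. So the uniform bound $C'2^l$ in Lemma 8(iii) handles all but finitely many $l$ at once. This proves (11).

*Condition (a).* The bound at $r_j$ follows from (d). Suppose that $|g_n(z_n)|\le c_j/2$ with $z_n\in\partial D_j$ for infinitely many $n$. Locally uniformly, $g_n\to P$ inside $\Gamma$ and $g_n\to\infty$ outside. So a subsequence of $(z_n)$ tends to a crossing point, say $\zeta_1$. It follows that
$$|1+\Phi(z_n)^n|\le3/5+o(1).$$
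Write $x_n+iy_n=n\log(\Phi(z_n)/\Phi(\zeta_1))$, using the principal logarithm. Since $\Phi(\zeta_1)^n\to1$, we obtain
$$|1+e^{x_n+iy_n}|\le3/5+o(1).$$
The angle condition and conformality give $|y_n|\le|x_n|$ for large $n$.

However, $|1+e^{x+iy}|>3/4$ whenever $|y|\le|x|$. If $|x|\le\pi/2$, the real part is at least $1$. Otherwise the modulus is at least $|1-e^x|\ge1-e^{-\pi/2}$. This contradiction proves (a) and completes the induction.

### The limit function

At stage $j$, choose $\varepsilon_j>0$ such that the stage-$j$ conditions hold whenever $\|g-f_j\|_j\le\varepsilon_j$, with $\varepsilon_j\le\varepsilon_{j-1}/2$ for $j\ge1$. At the next stage, require $\|f_{j+1}-f_j\|_j\le\varepsilon_j/2$. Then $f_j$ converges to an entire function $f$ satisfying the conditions of every stage.

**Growth.** By (e), $f$ is nonconstant and has infinitely many zeros, so it is transcendental. By (d), for $x\in[r_{j-1},r_j]$,
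$$|f(x)|<2^{j+p+3}\le2^{34}x.$$

**Hausdorff dimension.** By (d), $f(Z_j)\subset Z_{j+p}$, so the iterates tend uniformly to infinity on $Z_j$. Let $X$ be the set of points whose orbits avoid the interiors of all the $Z_j$. Then $J(f)\cup K(f)\subset X$.

A bounded orbit in $X$ stays in some $N_j$. By (b) and Lemma 7, $K(f)$ has zero one-dimensional measure.

Suppose $z\in X$ has unbounded orbit. For infinitely many $j$, the first point of the orbit outside $D_{j-1}$ lies in $D_j$, and hence in $M_j$. By (f), $z$ lies in infinitely many $W_j$. By (7), the set of such points has zero $t$-dimensional measure for every $t>1$. Thus $\dim X\le1$. Baker's lower bound gives $\dim J(f)=1$.

**Fatou components.** By (e) and the backward invariance of $J(f)$,
$$\operatorname{dist}(z,J(f))<1/2\quad\text{for all }z\in\partial D_j\text{ and all large }j.\tag{12}$$
By a theorem of Zheng [Ze], if an entire function has a multiply connected Fatou component, then its Fatou set contains annuli $A(s_n,t_n)$ with $s_n\to\infty$ and $t_n/s_n\to\infty$. This contradicts (12). So all Fatou components are simply connected.

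Let $U_j$ be the component containing $\operatorname{int}Z_j$. We claim that $U_j\subset D_j$. Otherwise, some path in $U_j$ joins $b_j$ to $\partial D_j$. By (a), $f(\partial D_k)$ lies outside $D_{k+p}$ for every $k$. Inductively, the $n$th image of the path lies in $U_{j+np}$ and contains points
$$z_n\in B(b_{j+np},1/10),\qquad z_n'\in\partial D_{j+np}.$$
By Koebe's theorem and (12), their hyperbolic distance in $U_{j+np}$ is at least a constant times $\log(1+2|z_n-z_n'|)$. This tends to infinity, contradicting the Schwarz–Pick lemma. The claim follows.

Since $X$ has no interior, every Fatou component is eventually mapped into some $U_j$. By (a), $f$ maps unbounded connected sets to unbounded connected sets. Hence every Fatou component is bounded. Kisaka [K] proved that the Julia set of a transcendental entire function is connected if all its Fatou components are bounded and simply connected. So $J(f)$ is connected.

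**Packing dimension.** Bergweiler [B2] proved that the Julia set of a transcendental entire function has packing dimension $2$ if, for some $0<\lambda<1$ and all large $r$,
$$\log\min_{|z|=r}|f(z)|<\lambda\log\max_{|z|=r}|f(z)|.$$
This holds here, because $f$ is transcendental and $|f(r)|\le2^{34}r$. ∎
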